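\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Elementary methods for non-scattering obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the existence theorem and the regularity dichotomy of Salo and Shahgholian for non-scattering obstacles. The first states that an obstacle with real-analytic boundary has a contrast for which some incident wave does not scatter. We derive it from Sard's theorem and an explicit formula. The argument applies to all smooth obstacles and all frequencies. The second states that, at a boundary point where the contrast and the wave are nonzero, a non-scattering obstacle is regular or has thin complement. We prove it for Dini continuous contrasts without quoting any theorem on free boundaries.
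\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This article is about penetrable obstacles that cannot be detected by a given measurement. All functions are real valued. Fix a bounded open set $\Omega\subset\R^n$ and a frequency $\lambda\ge0$. An \emph{obstacle} is an open set $D$ with $\ol D\subset\Omega$. A \emph{contrast} for $D$ is a function $h\in L^\infty(\R^n)$ with $|h|\ge c>0$ near $\p D$. An \emph{incident wave} is a nontrivial solution $u_0\in H^1(\Omega)$ of $(\Delta+\lambda^2)u_0=0$. Writing $q=h\chi_D$, we say that $u_0$ \emph{does not scatter} if there is $u_q$ with
\begin{equation}\label{eq_ns}
(\Delta+\lambda^2+q)u_q=0\text{ in }\Omega,\qquad u_q-u_0\in H^2_0(\Omega).
\end{equation}

Which obstacles admit such a contrast and wave? Cakoni and Vogelius \cite{CV23} recognized this as a free boundary problem and proved regularity results for Lipschitz obstacles. Salo and Shahgholian \cite{SS21} obtained two complementary theorems: real-analytic boundaries do occur, and a boundary that occurs is, under a nonvanishing condition, regular wherever the complement is not thin. See \cite{CV26} for a survey, and \cite{DDFL} for polygonal examples whose contrast is discontinuous at the corners. Our purpose is to simplify the proofs of these two theorems, \cite[Theorems 1.1 and 1.4]{SS21}. No result of \cite{SS21} is assumed.

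\subsection{Main results}

We begin with existence.

\begin{Theorem}\label{thm_exist}
Let $\lambda\ge0$ and let $D$ be an obstacle with $C^\infty$ boundary. There is a smooth contrast $h$, equal to $1$ on $\p D$, for which the incident wave $u_0=\cos(\lambda x_1)$ does not scatter.
\end{Theorem}

This contains \cite[Theorem 1.1]{SS21}, where $\p D$ is real-analytic, $\R^n\setminus\ol D$ is connected, and Dirichlet eigenvalues of $D$ are excluded. We keep the idea from \cite{SS21} of choosing $u_q$ first and then setting $h=-(\Delta+\lambda^2)u_q/u_q$. There the division is made possible by an incident wave that is positive on $\p D$, and most of the work goes into finding one, through boundary $W^{1,p}$ estimates and a Runge approximation theorem. The later constructions in \cite{KLSS24,KSS23} also rely on positivity, which can be impossible at an eigenvalue. We let $u_q$ change sign. An explicit correction makes $\Delta u_q$ divisible by $u_q$, and no differential equation has to be solved.

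For the converse, call $D$ \emph{solid} if $D=\operatorname{int}\ol D$ and both $D$ and $\R^n\setminus\ol D$ are connected. Let $\operatorname{MD}(K)$ be the infimum of the widths of slabs containing $K$, and put
\[
\delta_r(K,x^0)=r^{-1}\operatorname{MD}(K\cap B(x^0,r)).
\]
A function is \emph{Dini continuous} if it has a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$.

\begin{Theorem}[{\cite[Theorem 1.4]{SS21}}]\label{thm_reg}
Let $D$ be a solid obstacle, let $h$ be Dini continuous, and suppose that $u_0$ does not scatter. If $x^0\in\p D$ and $h(x^0)u_0(x^0)\ne0$, then either
\begin{enumerate}
\item[(a)] $\limsup_{r\to0}\delta_r(\Omega\setminus D,x^0)>0$ and $D$ is a $C^1$ domain near $x^0$, or
\item[(b)] $\lim_{r\to0}\delta_r(\Omega\setminus D,x^0)=0$.
\end{enumerate}
Let $k\ge1$ and $0<\alpha<1$. In case (a), if $h$ is Lipschitz, $C^{k,\alpha}$, or real-analytic near $x^0$, then $\p D$ is respectively $C^{1,\alpha}$, $C^{k+1,\alpha}$, or real-analytic near $x^0$.
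\end{Theorem}

\subsection{Connection to free boundary problems}\label{sec_connection}

Here is the reduction of Theorem \ref{thm_reg} to an obstacle problem, as in \cite{SS21}. Extend $u=u_q-u_0$ by zero to $\R^n$. Then $(\Delta+\lambda^2+q)u=-qu_0\in L^\infty$, so $u\in W^{2,p}(\R^n)\cap C^1(\R^n)$ for all $p<\infty$. In the connected set $\R^n\setminus\ol D$ the function $u$ is real-analytic and has bounded support, so it vanishes. The closure of this set is $\R^n\setminus D$. Hence
\begin{equation}\label{eq_fb}
\Delta u=f\chi_D,\qquad u=|\nabla u|=0\text{ outside }D,
\end{equation}
where
\begin{equation}\label{eq_f}
f=-hu_0-(h+\lambda^2)u
\end{equation}
is Dini continuous near $x^0$ and $f(x^0)\neq0$.

The difficulty is that $u$ has no sign. At this point \cite{SS21} applies a theorem of Andersson, Lindgren and Shahgholian \cite{ALS13}. Its proof combines their $C^{1,1}$ estimate, the energy criterion of \cite{PS07} and the classification of global solutions in \cite{CKS00} to show that $u$ has a sign near $x^0$. It then uses the regularity theory for nonnegative solutions \cite{Ca98,Bl01}.

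We need none of these results, nor the Alt--Caffarelli--Friedman formula or a boundary Harnack principle. Both main steps rest on the identity \eqref{eq_id} for directional derivatives, which holds regardless of sign. For a homogeneous blow-up, it shows that the derivatives with mean zero give equality in the Poincar\'e inequality on the sphere. This identifies the blow-up. For $u$ itself, it gives a Caccioppoli inequality that leads to decay of the tangential derivatives.

Several ingredients are adapted from earlier work, and we prove them in the form needed. Nondegeneracy goes back to \cite{Ca77,CKS00}, and the use of BMO follows \cite{ALS13}. Our monotone quantity is a radial average of that of Weiss \cite{We99}. Viewing derivatives of blow-ups as eigenfunctions on the sphere is classical; see \cite{PSU12}. The decay argument follows De Giorgi's scheme for minimal surfaces, and related linearizations for nonnegative solutions appear in \cite{Mon09,An16}. Higher regularity uses the transform of Kinderlehrer and Nirenberg \cite{KN77}, as in \cite{SS21}.

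\subsection*{Structure of the article}

Section \ref{sec_examples} contains the proof of Theorem \ref{thm_exist}. Section \ref{sec_fb}, which is independent of it, contains the proof of Theorem \ref{thm_reg}.

\section{Examples of non-scattering obstacles}\label{sec_examples}

Theorem \ref{thm_exist} is the case $u_0=\cos(\lambda x_1)$, $h_0=1$ of the next statement.

\begin{Theorem}\label{thm_precise}
Let $D$ be an obstacle with $C^\infty$ boundary, let $h_0\in C^\infty(\R^n)$, and let $u_0$ be an incident wave with $u_0^2+|\nabla u_0|^2>0$ on $\p D$. Then \eqref{eq_ns} has a solution for some $h\in C_c^\infty(\R^n)$ with $h=h_0$ on $\p D$.
\end{Theorem}

The following formula takes the place of positivity.

\begin{Lemma}\label{lem_divide}
Let $L=\Delta+c$, where $c\in C^\infty(\R^n)$, and let $v\in C^\infty(\R^n)$ satisfy $v^2+|\nabla v|^2>0$. Put
\[
a=-\frac{Lv}{2(v^2+|\nabla v|^2)},\qquad w=ve^{av}.
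\]
Then $Lw=Rw$, where $R=\Delta(av)+|\nabla(av)|^2+2\nabla a\cdot\nabla v-2av$.
\end{Lemma}

\begin{proof}
The product rule gives
\[
e^{-av}Lw=Lv+2a|\nabla v|^2+v\bigl(\Delta(av)+|\nabla(av)|^2+2\nabla a\cdot\nabla v\bigr),
\]
and $Lv+2a|\nabla v|^2=-2av^2$ by the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_precise}]
Let $L=\Delta+\lambda^2+h_0$. The signed distance $d$ to $\p D$ is smooth, with $|\nabla d|=1$, in a neighborhood $N\subset\Omega$ of $\p D$. If $Lv=d^kg$ with $v,g\in C^\infty(N)$, then
\[
L\Bigl(v-\frac{d^{k+2}g}{(k+1)(k+2)}\Bigr)\in d^{k+1}C^\infty(N).
\]
Starting from $u_0$ and using this for $k=0,1,2$, we obtain $v_0$ with
\begin{equation}\label{eq_v0}
v_0-u_0\in d^2C^\infty(N),\qquad Lv_0\in d^3C^\infty(N).
\end{equation}
Shrink $N$ so that $v_0^2+|\nabla v_0|^2>0$ in $N$.

Take $\psi\in C_c^\infty(N)$ with $0\le\psi\le1$ and $\psi=1$ near $\p D$. By Sard's theorem, the smooth function $G=\psi v_0/(1-\psi)$ on $\{\psi<1\}$ has a regular value $t$. Set
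\[
v=\psi v_0-t(1-\psi)\in C^\infty(\R^n).
\]
Where $\psi<1$ we have $v=(1-\psi)(G-t)$, so $\nabla v\ne0$ at the zeros of $v$. Where $\psi=1$ we have $\nabla\psi=0$, so $(v,\nabla v)=(v_0,\nabla v_0)\ne0$. Thus Lemma \ref{lem_divide} applies and gives
\[
(\Delta+\lambda^2+h_0-R)w=0\text{ in }\R^n.
\]

By \eqref{eq_v0}, $a$ and its derivatives up to order two vanish on $\p D$. Hence $R=0$, $w=u_0$ and $\nabla w=\nabla u_0$ on $\p D$. In particular $\chi_D(w-u_0)$ is a $C^{1,1}$ function with compact support in $\Omega$. Take $u_q=u_0+\chi_D(w-u_0)$, and take any $h\in C_c^\infty(\R^n)$ equal to $h_0-R$ near $\ol D$.
\end{proof}

\begin{Remark}
If $\p D$ is real-analytic and $h_0$ is real-analytic near $\p D$, one may choose $v_0$ with $Lv_0=0$ by the Cauchy--Kowalevski theorem, as in \cite{SS21}. Then $a=0$ and $h=h_0$ near $\p D$. So the contrast can be prescribed near $\p D$ as in \cite[Theorem 2.1]{SS21}, again without positivity.
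\end{Remark}

\section{Free boundary methods}\label{sec_fb}

We take $n\ge2$, since a solid obstacle in $\R$ is an interval. Write
\[
B_r=B(0,r),\qquad u_r(x)=r^{-2}u(rx),\qquad p_e(x)=\tfrac12(x\cdot e)_+^2\quad(|e|=1).
\]
A \emph{solution} in a ball is a function $u\in C^1\cap H^2_{\rm loc}$ that satisfies \eqref{eq_fb} there, together with its open set $D$ and its measurable right hand side $f$, where $\frac12\le f\le2$.

Besides the maximum principle and the $L^p$ and Schauder estimates \cite{GT}, we use three classical facts.
\begin{enumerate}
\item[(i)] If $u$ has compact support and $\Delta u\in L^\infty(\R^n)$, then $\nabla^2u\in\mathrm{BMO}$. Thus for $p<\infty$ the $L^p$ mean oscillation of $\nabla^2u$ on balls is uniformly bounded \cite[Chapter IV]{St93}.
\item[(ii)] If $g\in H^1(S^{n-1})$ has mean zero, then $\int|\nabla g|^2\ge(n-1)\int g^2$, with equality only for restrictions of linear functions. (Expand in spherical harmonics.)
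\item[(iii)] A solution of a real-analytic second order elliptic equation that is smooth up to a flat boundary portion, and vanishes on it, is real-analytic up to that portion \cite{Mor58}.
\end{enumerate}

\subsection{Basic properties of solutions}

\begin{Lemma}\label{lem_id}
Let $u$ be a solution in $B_1$ and let $w=\p_eu$, where $|e|=1$. Then
\begin{equation}\label{eq_id}
\int\nabla w\cdot\nabla(\varphi w)\,dx=\int(f-1)\,\p_e(\varphi w)\,dx,\qquad\varphi\in C_c^\infty(B_1).
\end{equation}
Consequently $\|\nabla w\|_{L^2(B_{1/2})}\le C_n(\|w\|_{L^2(B_1)}+\|f-1\|_{L^\infty(B_1)})$.
\end{Lemma}

\begin{proof}
Integration by parts and density give $\int\nabla w\cdot\nabla\zeta=\int\Delta u\,\p_e\zeta$ for compactly supported $\zeta\in H^1$. The function $\zeta=\varphi w$ vanishes outside $D$, so $\p_e\zeta=0$ a.e.\ there, and we may replace $\Delta u$ by $f$. Since $\int\p_e\zeta=0$, we get \eqref{eq_id}. For the estimate, let $\varphi$ be the square of a cutoff function and use the Cauchy--Schwarz inequality.
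\end{proof}

\begin{Lemma}\label{lem_nondeg}
If $u$ is a solution in $B(y,r)$ with $|u|<r^2/(16n)$, then $D$ does not meet $B(y,r/2)$.
\end{Lemma}

\begin{proof}
For $x\in B(y,r/2)$ the function $Q_x=u-|\cdot-x|^2/(4n)$ is subharmonic in $D$. It is nonpositive on the boundary of $\{u>0\}\cap B(x,r/2)$, which is an open subset of $D$. The maximum principle therefore rules out $u(x)>0$. So $u$ is subharmonic and nonpositive in $B(y,r/2)$, and either $u<0$ or $u\equiv0$ in this ball. In the first case the ball lies in $D$, and the maximum principle for $Q_y$ gives $u(y)\le-r^2/(16n)$, a contradiction. Hence $f\chi_D=\Delta u=0$ a.e.\ in the ball, and the claim follows since $D$ is open.
\end{proof}

\begin{Lemma}\label{lem_limit}
Let $u_j$ be solutions in $B_1$ with $0\in\p D_j$ and $f_j\to1$ uniformly, and let $u_j\to U$ in $C^1_{\rm loc}(B_1)$. Then $U$ is a solution with right hand side $1$. If $U$ depends only on $x\cdot e$, then, after possibly replacing $e$ by $-e$,
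\begin{equation}\label{eq_1d}
U(x)=p_e(x)+\tfrac12(-x\cdot e-b)_+^2\quad\text{for some }b\in[0,1].
\end{equation}
\end{Lemma}

\begin{proof}
We have $U\in H^2_{\rm loc}$ because $\Delta U$ is bounded. Compact subsets of $D=\{|U|+|\nabla U|>0\}$ lie in $D_j$ for large $j$, so $\Delta U=1$ in $D$. Outside $D$ we have $\nabla U=0$, and hence $\nabla^2U=0$ a.e.

If $U=g(x\cdot e)$, then $g$ is convex with $g(0)=g'(0)=0$. Its zero set is an interval, and $g''=1$ outside this interval. By Lemma \ref{lem_nondeg} applied to $u_j$, $U$ cannot vanish in a neighborhood of $0$. So $0$ is an endpoint of the interval, which gives \eqref{eq_1d}.
\end{proof}

\subsection{Blow-up at a thick point}

Let $u$ be as in Section \ref{sec_connection}, and suppose that (b) in Theorem \ref{thm_reg} fails. Translate and divide by a constant so that $x^0=0$ and $f(0)=1$. Let $\omega$ be a Dini modulus for $f$ near $0$.

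\begin{Proposition}\label{prop_blowup}
There are $r_j\to0$ and a unit vector $e$ such that $u_{r_j}\to p_e$ in $C^1(\ol B_1)$.
\end{Proposition}

\begin{proof}
The gradient of $u_r$ vanishes on $K_r=B_1\setminus r^{-1}D$. Since (b) fails, there are $\delta>0$ and $r_j\to0$ with $\operatorname{MD}(K_{r_j})\ge2\delta$. This implies
\begin{equation}\label{eq_thick}
\delta|a|\le\sup_{x\in K_{r_j}}|a\cdot x|\qquad\text{for all }a\in\R^n.
\end{equation}

\emph{Step 1: compactness.}
Fix $p>n$ and let $A_r$ be the mean of $\nabla^2u$ over $B_r$. The map $\nabla u_r-A_rx$ vanishes at $0$, and its derivative is bounded in $L^p(B_1)$ by (i). By Morrey's inequality it is uniformly bounded. Hence $|A_rx|\le C$ on $K_r$, and \eqref{eq_thick} bounds the rows of $A_{r_j}$. So $u_{r_j}$ is bounded in $W^{2,p}(B_1)$, and along a subsequence $u_{r_j}\to U$ in $C^1(\ol B_1)$.

\emph{Step 2: homogeneity.}
Put $z_r=r\p_ru_r=x\cdot\nabla u_r-2u_r\in H^1(B_1)$ and
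\[
M(r)=\int_{B_1}\Bigl[(1-|x|^2)\bigl(\tfrac12|\nabla u_r|^2+u_r\bigr)-2u_r^2\Bigr]dx.
\]
Differentiate and integrate by parts. Since $\Delta u_r=f(rx)$ a.e.\ where $z_r\ne0$, we find for small $r$ that
\[
rM'(r)=\int_{B_1}\bigl[2z_r^2+(1-|x|^2)(1-f(rx))z_r\bigr]dx\ge\|z_r\|^2-C\omega(r)^2,
\]
with the norm of $L^2(B_1)$. The numbers $M(r_j)$ are bounded, so $\|z_r\|^2/r$ is integrable near $r=0$. Moreover $r^{n+4}\|z_r\|^2=\int_{B_r}(x\cdot\nabla u-2u)^2\,dx$ is nondecreasing. Therefore
\[
\|z_r\|^2\le C\int_r^{2r}\|z_s\|^2\,\frac{ds}s\to0\quad\text{as }r\to0,
\]
and $U$ is homogeneous of degree two.

\emph{Step 3: classification.}
Choose a unit vector $e$ such that $\int_{B_1}\nabla U\,dx$ is a multiple of $e$. For a unit vector $\tau\perp e$ we have $\p_\tau U=|x|\,g(x/|x|)$, where $g\in H^1(S^{n-1})$ has mean zero. By Lemma \ref{lem_limit}, \eqref{eq_id} holds for $w=\p_\tau U$ with $f=1$. For a test function $\varphi(|x|)$ with $\varphi\in C_c^\infty(0,1)$ it reads
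\[
\int_0^1\varphi s^{n-1}ds\int_{S^{n-1}}(|\nabla g|^2+g^2)+\int_0^1\varphi's^n\,ds\int_{S^{n-1}}g^2=0.
\]
Thus $\int|\nabla g|^2=(n-1)\int g^2$, and $\p_\tau U$ is linear by (ii).

Now any directional derivative of $U$ that is linear must be zero. Indeed, it is a uniform limit of functions vanishing on $K_{r_j}$, and \eqref{eq_thick} applies. So $U$ depends only on $x\cdot e$ and has the form \eqref{eq_1d}. By homogeneity $U=p_e$ or $U=\frac12(x\cdot e)^2$. The latter is impossible, since $\p_eU$ would be linear and nonzero.
\end{proof}

\subsection{Improvement of flatness}

In this subsection $u$ is again an arbitrary solution.

\begin{Definition}
A solution in $B_1$ is \emph{$(\eps,e)$-flat} if
\[
0\in\p D,\qquad\|u-p_e\|_{L^\infty(B_1)}\le\tfrac18,\qquad\|\nabla u-(\p_eu)e\|_{L^2(B_1)}\le\eps.
\]
\end{Definition}

\begin{Lemma}\label{lem_flat}
If $u_j$ is $(\eps_j,e)$-flat, $\eps_j\to0$, and $f_j\to1$ uniformly, then $u_j\to p_e$ in $C^1(\ol B_{1/2})$.
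\end{Lemma}

\begin{proof}
Both $u_j$ and $\Delta u_j$ are bounded, so the sequence is precompact in $C^1_{\rm loc}(B_1)$. Any limit $U$ depends only on $x\cdot e$ and satisfies $|U|\le\frac18$ where $x\cdot e<0$. Hence \eqref{eq_1d} holds with the given $e$ and with $b\ge\frac12$.
\end{proof}

\begin{Proposition}\label{prop_decay}
There are $\theta,\eta\in(0,\frac14)$ and $C_0$, depending only on $n$, with the following property. If $u$ is $(\eps,e)$-flat, $0<\eps\le\eta$, and $|f-1|\le\eta\eps$, then $u_\theta$ is $(\eps/2,e')$-flat for some $e'$ with $|e'-e|\le C_0\eps$.
\end{Proposition}

\begin{proof}
We may take $e=e_n$. Write $x=(x',x_n)$ and $\nabla'=\nabla_{x'}$. Suppose that $W\in H^1(B_{1/2};\R^{n-1})$ has $\|W\|_{L^2}\le1$, vanishes for $x_n<0$, and is harmonic for $x_n>0$. Its trace on $\{x_n=0\}$ is zero, so odd reflection and Taylor's formula give $\beta\in\R^{n-1}$ with
\begin{equation}\label{eq_linear}
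|\beta|\le C_0,\qquad|W-\beta(x_n)_+|\le C_0|x|^2\text{ in }B_{1/4}.
\end{equation}
This defines $C_0=C_0(n)$. Fix $\theta<\frac14$ with $C_0|B_1|^{1/2}\theta<\frac12$.

If no $\eta$ works, there are counterexamples $u_j$ with $\eps_j\to0$ and $(f_j-1)/\eps_j\to0$ uniformly. By Lemma \ref{lem_flat}, $u_j\to p_{e_n}$ in $C^1(\ol B_{1/2})$. By Lemma \ref{lem_id}, the functions $W_j=\nabla'u_j/\eps_j$ are bounded in $H^1(B_{1/2})$. A subsequence converges in $L^2(B_{1/2})$ to some $W\in H^1(B_{1/2})$ with $\|W\|_{L^2}\le1$.

A compact subset of the open lower half of $B_{1/2}$ misses $D_j$ for large $j$, by Lemma \ref{lem_nondeg}. So $W=0$ in the lower half. A compact subset of the open upper half lies in $\{u_j>0\}\subset D_j$ for large $j$, and there $\Delta W_j=\nabla'(f_j-1)/\eps_j\to0$ as distributions. Thus $W$ satisfies \eqref{eq_linear}.

Let $\nu_j$ be the unit vector in the direction of $(\eps_j\beta,1)$, so that $|\nu_j-e_n|\le C_0\eps_j$. Orthogonal projection minimizes distance, and hence
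\[
|\nabla u_j-(\p_{\nu_j}u_j)\nu_j|\le|\nabla u_j-(\p_nu_j)(\eps_j\beta,1)|=\eps_j|W_j-\beta\,\p_nu_j|.
\]
For $v_j=(u_j)_\theta$ it follows that
\[
\limsup_{j\to\infty}\frac{\|\nabla v_j-(\p_{\nu_j}v_j)\nu_j\|_{L^2(B_1)}}{\eps_j}\le\frac{\|W-\beta(x_n)_+\|_{L^2(B_\theta)}}{\theta^{1+n/2}}<\frac12.
\]
Also $v_j-p_{\nu_j}\to0$ uniformly in $B_1$. So $v_j$ is $(\eps_j/2,\nu_j)$-flat for large $j$, a contradiction.
\end{proof}

\subsection{Regularity of the boundary}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
Suppose that (b) fails, and normalize $u$ as for Proposition \ref{prop_blowup}.

\emph{Step 1: iteration.}
For $y\in\p D$ near $0$ and small $r$, put
\[
u_{y,r}(x)=\frac{u(y+rx)}{f(y)r^2}.
\]
This is a solution in $B_2$, and its right hand side $f_{y,r}=f(y+r\,\cdot)/f(y)$ satisfies $|f_{y,r}-1|\le2\omega(r)$ in $B_1$. By Proposition \ref{prop_blowup} and continuity in $y$, we can fix $\rho_0$ with $2\omega(\rho_0)\le\eta^2$ such that $u_{y,\rho_0}$ is $(\eta,e)$-flat for all $y$ in a neighborhood $\Gamma$ of $0$ in $\p D$. Define
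\[
\rho_k=\theta^k\rho_0,\qquad\eps_0=\eta,\qquad\eps_{k+1}=\max\{\eps_k/2,\ 2\omega(\rho_{k+1})/\eta\}.
\]
Then $\eps_k\le\eta$ and $2\omega(\rho_k)\le\eta\eps_k$. The Dini condition gives $\sum\omega(\rho_k)<\infty$, and hence $\sum\eps_k<\infty$.

By Proposition \ref{prop_decay} and induction, $u_{y,\rho_k}$ is $(\eps_k,\nu_k(y))$-flat for unit vectors with $|\nu_{k+1}(y)-\nu_k(y)|\le C_0\eps_k$. So $\nu_k$ converges uniformly on $\Gamma$ to a limit $\nu$. Lemma \ref{lem_flat}, applied after rotations to arbitrary points $y_k\in\Gamma$, shows that $u_{y,\rho_k}\to p_{\nu(y)}$ in $L^\infty(B_{1/2})$ uniformly in $y$. Every small $r$ lies in some interval $(\rho_{k+1}/4,\rho_k/4]$, so rescaling gives
\begin{equation}\label{eq_uniform}
\sup_{y\in\Gamma}\|u_{y,r}-p_{\nu(y)}\|_{L^\infty(B_2)}\to0\quad\text{as }r\to0.
\end{equation}

\emph{Step 2: $C^1$ regularity.}
Since $u_{y,r}$ is continuous in $y$, \eqref{eq_uniform} shows that $\nu$ is continuous. Let $0<\sigma<1$. If $y\in\Gamma$ and $r=|x-y|>0$ is below a threshold independent of $y$, then \eqref{eq_uniform} gives
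\begin{equation}\label{eq_cones}
\begin{aligned}
(x-y)\cdot\nu(y)\ge\sigma r&\implies x\in D,\\
(x-y)\cdot\nu(y)\le-\sigma r&\implies x\notin\ol D.
\end{aligned}
\end{equation}
Indeed, in the first case $u(x)>0$. In the second, Lemma \ref{lem_nondeg} applies in $B(x,\sigma r)$.

Rotate so that $\nu(0)=e_n$. By \eqref{eq_cones}, a small narrow cylinder around $0$ has its top in $D$ and its bottom outside $\ol D$. Within this cylinder, the points directly above a boundary point lie in $D$ and those directly below lie outside $\ol D$. Hence $D=\{x_n>\gamma(x')\}$ there, for some function $\gamma$. For $x,y\in\Gamma$, \eqref{eq_cones} gives $(x-y)\cdot\nu(y)=o(|x-y|)$ uniformly. So $\gamma$ is Lipschitz and differentiable, with continuous gradient $-\nu'/(\nu\cdot e_n)$. This proves (a).

\emph{Step 3: higher regularity.}
Let $h$, and hence $f$, be Lipschitz near $0$. For $x\in D$ near $0$, write $x=y+r\nu(y)$ with $y$ a nearest boundary point. In $B(\nu(y),1)$ the function $u_{y,r}-p_{\nu(y)}$ has Laplacian $f_{y,r}-1$, whose $C^{0,1}$ norm is $O(r)$. The interior Schauder estimate and \eqref{eq_uniform} give
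\[
\nabla^2u(x)-f(y)\,\nu(y)\otimes\nu(y)\to0\quad\text{uniformly as }r\to0.
\]
So $u\in C^2(\ol D)$ near $0$, with $\nabla^2u(0)=e_n\otimes e_n$.

We finish by the method of \cite{KN77}, writing derivatives as subscripts. The map $\xi=(x',u_n(x))$ is a $C^1$ diffeomorphism between neighborhoods of $0$ in $\ol D$ and in $\{\xi_n\ge0\}$. The function $V(\xi)=x_n\xi_n-u(x)$ satisfies $V_n=x_n$ and $V_i=-u_i$ for $i<n$. Thus $V\in C^2$, $V=0$ on $\{\xi_n=0\}$, and $\gamma=V_n(\cdot,0)$. By \eqref{eq_f}, $f=F(x,u)$ with $F$ as regular as $h$, and the equation $\Delta u=f$ becomes
\begin{equation}\label{eq_hodo}
\frac{1+\sum_{i<n}V_{in}^2}{V_{nn}}-\sum_{i<n}V_{ii}=F(\xi',V_n,\xi_nV_n-V)=:H(\xi).
\end{equation}
The linearization of the left hand side at $\xi=0$ is $-\Delta$, and $H$ is Lipschitz. So near $0$ the tangential difference quotients of $V$ solve uniformly elliptic linear equations with equicontinuous coefficients, uniformly bounded right hand sides, and zero data on $\{\xi_n=0\}$. The boundary $L^p$ estimate gives $V_i\in W^{2,p}$ for $i<n$ and all $p<\infty$. Solving \eqref{eq_hodo} for $V_{nn}$, we get $V\in C^{2,\alpha}$ and $\gamma\in C^{1,\alpha}$.

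Suppose that $h\in C^{k,\alpha}$ and that $V\in C^{m+1,\alpha}$ for some $1\le m\le k$. Then the linear equations for $V_i$, $i<n$, have coefficients and right hand sides in $C^{m-1,\alpha}$. Boundary Schauder theory gives $V_i\in C^{m+1,\alpha}$, and \eqref{eq_hodo} gives $V\in C^{m+2,\alpha}$. By induction $V\in C^{k+2,\alpha}$ and $\gamma\in C^{k+1,\alpha}$. If $h$ is real-analytic, then $V$ is smooth, and (iii) shows that $V$ and $\gamma$ are real-analytic.
\end{proof}

\end{document}
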